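\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ver}{\operatorname{Ver}_p}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\widetilde}
\newcommand{\wb}{\overline}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}
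\newcommand{\down}{{\downarrow}}

\begin{document}

\title[Non-algebraic simple modules]{Generic Jordan types and non-algebraic\\ simple modules for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for a module for $C_p\times C_p$ to be non-algebraic, in terms of a Lie algebra acting on its generic Jordan type. We apply it to the question whether all simple modules in blocks of symmetric groups with defect group $C_p\times C_p$ are algebraic. Craven proved that they are for $p\le5$, and left larger primes open. The answer is negative for every $p\ge181$. For these primes, all simple modules of $\sym_n$, or of $\alt_n$, are algebraic if and only if $n<2p$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is an algebraically closed field of characteristic $p>0$, and modules are finite-dimensional. Following Alperin \cite{Al}, a module $M$ for a finite group is \emph{algebraic} if it satisfies a non-zero integer polynomial in the Green ring. Equivalently, only finitely many isomorphism classes of indecomposable modules occur as summands of
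$$M,\quad M\otimes M,\quad M\otimes M\otimes M,\quad\dotsc.$$

Simple modules are algebraic for $p$-soluble groups, for $\mathrm{SL}_2(p^n)$, and, when $p=2$, for groups with Abelian Sylow $2$-subgroups; see \cite{Cr} for these results of Feit, Alperin, Kov\'acs and Craven. All modules in blocks with cyclic defect groups are algebraic, so the first case to consider for symmetric and alternating groups is that of defect group $C_p\times C_p$. Craven \cite[Section 7]{Cr} proved that all simple modules in such blocks are algebraic if $p\le5$. For $p\ge7$ he reduced the question to $\sym_{2p}$ and left it open. The sources of these simple modules have also been studied by Danz and Erdmann. Outside this family, non-algebraic simple modules in blocks with defect group $C_p\times C_p$ are known for $M_{11}$ and $M_{23}$ when $p=3$, and for $F_4(2)$ when $p=5$ \cite{Cr}.

The first part of this paper gives a criterion for non-algebraicity (Theorem \ref{T:criterion}). We regard the generic Jordan type \cite{FPS} of a module for $C_p\times C_p$ as an object of the Verlinde category. We equip it with a Lie algebra action, and show that the result respects tensor products. When the Lie algebra is large, a second semisimplification produces a three-dimensional module to which an argument of Craven applies. Functors to the Verlinde category defined by restriction and semisimplification are studied in \cite{BFRSW,HKPSYZ}, and our Lie algebra is a modular version of that of Looijenga and Lunts \cite{LL}.

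The second part answers the question above in the negative (Theorem \ref{T:main}). For every $p\ge181$, the principal blocks of $\F\sym_{2p}$ and $\F\alt_{2p}$ contain non-algebraic simple modules. Moreover, $\sym_n$ and $\alt_n$ have such modules exactly when $n\ge2p$. To describe the relevant module we induce it to a Rouquier block through $[2:k]$-pairs, a technique used for other problems by Fayers \cite{Fa} and Tan \cite{Tan}. The bound on $p$ comes from an auxiliary module of dimension $179$. The primes $7\le p\le179$ are not decided here.

The paper is arranged as follows. This section ends with our conventions. Section \ref{S:Ver} proves the criterion, subject to Proposition \ref{P:six}, which is established in Section \ref{S:gl}. Section \ref{S:sym} collects what we need about symmetric groups. Section \ref{S:wt2} proves the main theorem, subject to Proposition \ref{P:Y}, whose proof occupies Section \ref{S:complex}.

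\subsection{Notation}

From now on $p\ge5$. We write $[M:D]$ for a composition multiplicity, $P(D)$ for a projective cover, and $\boxtimes$ for an outer tensor product.

An object of a Krull--Schmidt symmetric monoidal category is called algebraic if its tensor powers have finitely many indecomposable summands up to isomorphism. This property passes to direct sums, summands, tensor products and duals. For modules of finite groups it is also preserved by field extension, restriction and induction \cite[Section II.5]{Fe}.

\subsection{Partitions of weight $2$}

Display a $p$-core on an abacus with $p$ runners. Let $q_0>q_1>\dotsb>q_{p-1}$ be the first vacant positions of the runners, and call the runner containing $q_i$ \emph{runner $i$}. Any $p$ non-negative integers that are distinct modulo $p$ arise in this way. A pair $(i,j)$ with $i<j$ is \emph{close} if $q_i-q_j<p$.

The partitions of weight $2$ with this core have the following \emph{labels}:
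\begin{itemize}
\item $\la{i}$, if the lowest bead on runner $i$ is moved down two places;
\item $\la{i,i}$, if the two lowest beads on runner $i$ are each moved down one place;
\item $\la{i,j}$ with $i<j$, if the lowest beads on runners $i$ and $j$ are each moved down one place.
\end{itemize}

\section{Generic Jordan types and the Verlinde category}\label{S:Ver}

Let $a,b$ be indeterminates and let $K$ be an algebraic closure of $\F(a,b)$. Let $E=\la{g_1,g_2}\cong C_p\times C_p$, and put
$$x=g_1-1,\qquad y=g_2-1,\qquad t=ax+by\in KE.$$
For an $\F E$-module $M$, write $M_K=K\otimes_\F M$.

Make $K[t]/(t^p)$ a Hopf algebra with $t$ primitive, and let $J_i$ be its indecomposable module of dimension $i$. On spaces of linear maps, $t$ acts as the commutator $\ad_t$. The \emph{Verlinde category} $\Ver$ is the semisimplification of the category of $K[t]/(t^p)$-modules \cite{EO,Os}. The quotient functor $M\mapsto\wb M$ is additive and symmetric monoidal, and it kills $J_p$. The simple objects of $\Ver$ are $L_i=\wb{J_i}$ for $1\le i<p$. A homomorphism $J_i\to M$ becomes zero in $\Ver$ unless it is a split injection.

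For $V\in\Ver$, let $\gl(V)=V\otimes V^*$. This is a Lie algebra in $\Ver$, and it acts on each $V^{\otimes n}$ by the Leibniz rule. Given any object $\ff$ of $\Ver$, an \emph{$\ff$-module} is an object $V$ together with a morphism $\ff\to\gl(V)$; no relations are imposed. With the Leibniz rule, the $\ff$-modules form an Abelian rigid symmetric monoidal category whose objects have finite length.

\begin{lem}\label{L:generate}
Let $V$ be an algebraic $\ff$-module, and let $\g$ be the Lie subalgebra of $\gl(V)$ generated by the image of $\ff$. Then for any morphism $\ff'\to\g$, the $\ff'$-module $V$ is algebraic.
\end{lem}

\begin{proof}
The largest subobject of $\gl(V)$ whose action commutes with a given morphism $V^{\otimes m}\to V^{\otimes n}$ is a Lie subalgebra. Hence every $\ff$-linear morphism between tensor powers of $V$ is $\ff'$-linear. This applies to the projections onto summands and to the isomorphisms between summands. So all tensor powers of $V$ are direct sums of $\ff'$-modules from one finite list.
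\end{proof}

Call a module $M$ for $K[x,y]=K[t,y]$ \emph{admissible} if $t^pM=0$ and $y\in\ad_t^2(\End_K M)$. Summands of admissible modules are admissible. Note that $t\in\ad_t^2(\End_KM)$ whenever $t^pM=0$, because each Jordan block extends to a representation of $\spl_2$.

Let $M$ be admissible, and choose $t',y'\in\End_KM$ with $\ad_t^2t'=t$ and $\ad_t^2y'=y$. Both are killed by $\ad_t^3$, so they are the images of a fixed generator under two homomorphisms $J_3\to\End_KM$. These homomorphisms make $\wb M$ an $(L_3\oplus L_3)$-module, which we denote by $\Phi(M)$.

\begin{lem}\label{L:functor}
The module $\Phi(M)$ does not depend on $t'$ and $y'$. If $\phi\colon M\to M'$ is a $K[t]$-linear map of admissible modules with $\phi y-y\phi\in\im\ad_t^3$, then $\wb\phi$ is a homomorphism $\Phi(M)\to\Phi(M')$.
\end{lem}

\begin{proof}
Consider the map $J_3\to\Hom_K(M,M')$ sending the generator to $\phi y'-y'\phi$. It sends the socle into $\im\ad_t^3$. It is therefore not a split injection, and it vanishes in $\Ver$. The same holds with $t$ in place of $y$. This proves the second assertion, and the first is the case $\phi=1$.
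\end{proof}

The element $t$ is not primitive in $KE$, so the next statement needs proof. It is here that $t$ must be generic.

\begin{prop}\label{P:tensor}
Let $M$ be an $\F E$-module with $M_K$ admissible, and let $M'$ be an admissible $KE$-module. Then $M_K\otimes M'$, with the diagonal action of $E$, is admissible, and
$$\Phi(M_K\otimes M')\cong\Phi(M_K)\otimes\Phi(M').$$
In particular, if $M$ is algebraic then so is $\Phi(M_K)$.
\end{prop}

\begin{proof}
Let $u,v$ be new indeterminates, and let $\mathcal O$ be the local ring of $K[u,v]$ at the point $(a,b)$. As $a,b$ are algebraically independent over $\F$, we have $\F(u,v)\subseteq\mathcal O$. Choose a matrix $Q_0(u,v)$ over $\F(u,v)$ that conjugates the nilpotent operator $ux+vy$ on $M$ into Jordan form. Then $Q=Q_0(u,v)Q_0(a,b)^{-1}$ is invertible over $\mathcal O$, and
$$Q(a,b)=1,\qquad Q^{-1}(ux+vy)Q=t.$$
Thus $Q^{-1}yQ$ commutes with $t$. Differentiating with respect to $v$ gives $Q^{-1}yQ=[Q^{-1}\partial_vQ,\,t]$. So every coefficient in the Taylor expansion
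$$Q^{-1}yQ=\sum_{i,j\ge0}y_{ij}(u-a)^i(v-b)^j$$
lies in $\ker\ad_t\cap\im\ad_t$, and $y_{00}=y$.

On $M_K\otimes M'$, the elements $t$ and $y$ act as
$$x\otimes ag_1+y\otimes bg_2+1\otimes t\qquad\text{and}\qquad y\otimes g_2+1\otimes y.$$
Since $KE$ is local, $u\mapsto ag_1$ and $v\mapsto bg_2$ define a homomorphism $\mathcal O\to KE$. This turns $Q$ into an automorphism of $M_K\otimes M'$ that commutes with $1\otimes KE$. Conjugation by it changes the two operators above into
$$t\otimes1+1\otimes t\qquad\text{and}\qquad\sum_{i,j}y_{ij}\otimes(ax)^i(by)^jg_2+1\otimes y.$$
The second differs from $y\otimes1+1\otimes y$ by a sum of terms $z\otimes z'$, with $z\in\ker\ad_t\cap\im\ad_t$ and $z'\in\rad KE$. The ideal $\rad KE$ is generated by $t$ and $y$, so $z'$ acts on $M'$ as an element of $\ker\ad_t\cap\im\ad_t^2$. Writing $z=\ad_ts$ and $z'=\ad_t^2s'$, we get
$$\ad_t^3(s\otimes s')=3\,z\otimes z'.$$
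Hence $M_K\otimes M'$ is admissible, and Lemma \ref{L:functor} gives the isomorphism. By induction $\Phi(M_K)^{\otimes n}\cong\Phi(M_K^{\otimes n})$. The last assertion follows because $\Phi$ is additive.
\end{proof}

A \emph{Lefschetz module} is a graded $K[x,y]$-module $N=N_0\oplus\dotsb\oplus N_{2c}$, with $x,y$ of degree $1$ and $4c+3<p$, such that
$$t^{2(c-j)}\colon N_j\to N_{2c-j}$$
is bijective for $0\le j<c$. Then $t$ belongs to an $\spl_2$-triple $(t,h,f)$ in $\gl(N)$, where $h$ acts on $N_j$ as $2(j-c)$ and $f$ has degree $-1$. By the bound on $c$, the $\spl_2$-modules $N$, $\gl(N)$ and $\spl_2\otimes\gl(N)$ are semisimple and decompose as in characteristic zero. In particular,
\begin{equation}\label{E:hw}
\text{an element of $\gl(N)$ of degree $r\ge0$ commuting with $t$ lies in $\im\ad_t^{2r}$.}
\end{equation}
So $N$ is admissible. Let $\g(N)$ be the Lie subalgebra of $\gl(N)$ generated by $t$, $y$ and $f$.

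\begin{lem}\label{L:big}
Let $N$ be a Lefschetz module of prime dimension $m$, with $7<m<p$, on which $t$ has more than one Jordan block. If $\g(N)$ acts irreducibly, then it is $\spl(N)$, or $\so(N)$ for some non-degenerate symmetric form.
\end{lem}

\begin{proof}
Let $G\le\mathrm{GL}(N)$ be the connected algebraic group generated by the one-parameter subgroups $\exp(Kt)$, $\exp(Ky)$ and $\exp(Kf)$. Since $4c<p$, these are defined, and they act on $\gl(N)$ by the exponentials of the adjoint operators. Thus $\g(N)$ is a non-zero $G$-submodule of $\operatorname{Lie}G$.

The group $G$ is irreducible on $N$ and generated by unipotent subgroups, so it is semisimple. As $m$ is prime, $N$ is not a proper tensor product. So $G$ is simple, and by Steinberg's theorem $N$ is a Frobenius twist of a simple module with restricted highest weight $\lambda$. The twist is trivial, because the root subgroups act with non-zero differential.

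By \cite{Pr}, $N$ has the same set of weights as the Weyl module of highest weight $\lambda$. Counting their distinct heights gives $\la{\lambda,2\rho^\vee}+1\le m$. Take a chain of positive coroots, with heights increasing in steps of one, from a simple coroot not orthogonal to $\lambda$ to the highest coroot $\theta$. It has $\la{\rho,\theta}$ members, and each pairs positively with $\lambda$. Hence
$$\la{\lambda+\rho,\theta}\le\la{\lambda,2\rho^\vee}+1<p,$$
and $N$ is the Weyl module itself \cite[II.5.6]{Ja}.

By a theorem of Gabber \cite[Theorem 1.6]{Ka}, an irreducible semisimple subalgebra of $\gl_m(\mathbb C)$, with $m>7$ prime, is $\spl_2$, $\so_m$ or $\spl_m$. So $G$ has type $A_1$, or is $\mathrm{SO}(N)$ or $\mathrm{SL}(N)$. In each case $\operatorname{Lie}G$ is a simple $G$-module, as $p>m$, and so it equals $\g(N)$. In type $A_1$ it would be spanned by $t,h,f$, and these do not act irreducibly.
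\end{proof}

\begin{prop}\label{P:six}
If $p\ge19$, then $U=L_3\oplus L_5\oplus L_7\oplus L_9\oplus L_{11}\oplus L_{13}$ is not algebraic as a $\gl(U)$-module.
\end{prop}

We postpone the proof to the next section, and deduce our first main result.

\begin{thm}\label{T:criterion}
Let $N$ be a Lefschetz module such that
\begin{enumerate}
\item $\dim N$ is a prime less than $p$;
\item $t$ has at least two Jordan blocks on $N$ of each size $3,5,\dotsc,13$;
\item $\g(N)$ acts irreducibly on $N$.
\end{enumerate}
If $M$ is an $\F E$-module such that $M_K$ is admissible and $\Phi(M_K)\cong\Phi(N)$, then $M$ is not algebraic.
\end{thm}

\begin{proof}
Suppose that $M$ is algebraic. Then so is $\Phi(N)$, by Proposition \ref{P:tensor}.

Let $\g_1$ be the sum of the $\spl_2$-submodules of $\gl(N)$ generated by $t$ and by $y$. Choosing $t'$ and $y'$ in these submodules shows that $\wb{\g_1}$ is the image of $L_3\oplus L_3$ in $\gl(\wb N)$. Put $\g_{r+1}=\g_r+[\g_1,\g_r]$, so that $\g_r=\g(N)$ for large $r$. The surjections $\g_r\oplus(\g_1\otimes\g_r)\to\g_{r+1}$ are maps of semisimple $\spl_2$-modules. They therefore split, and remain surjective in $\Ver$. So $\wb{\g_1}$ generates $\wb{\g(N)}$.

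We claim that there is an $\spl_2$-summand $U_0$ of $N$, with Jordan blocks of sizes $3,5,\dotsc,13$, and an $\spl_2$-linear map $\gl(U_0)\to\g(N)$ under which $N$ has the natural module $U_0$ as a summand. We use Lemma \ref{L:big}. If $\g(N)=\spl(N)$, take any such $U_0$, and let $z\in\gl(U_0)$ act on a complement as the scalar $-\operatorname{tr}(z)/(\dim N-48)$. If $\g(N)=\so(N)$, the multiplicity spaces of the $\spl_2$-module $N$ carry non-degenerate symmetric forms. By (2), those for the sizes $3,\dotsc,13$ contain hyperbolic planes. Hence $N=(U_0\oplus U_0^*)\perp N^\circ$ with $U_0$ and $U_0^*$ totally isotropic, and we use the usual embedding of $\gl(U_0)$.

By Lemma \ref{L:generate}, $\wb N$ is an algebraic $\gl(\wb{U_0})$-module, and hence so is its summand $\wb{U_0}$. This contradicts Proposition \ref{P:six}.
\end{proof}

\section{Tensor powers of the natural $\gl(U)$-module}\label{S:gl}

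This section proves Proposition \ref{P:six}. The idea is to use the equalities $3+13=5+11=7+9$ to replace $U$ by three copies of one simple object. We begin with the Lie algebra version of an argument of Craven \cite[Sections 2 and 4]{Cr}.

\begin{lem}\label{L:three}
Let $R=K[z_1,z_2]/(z_1^p,z_2^p)$, with $z_1,z_2$ primitive, and let $\mathfrak m=(z_1,z_2)$. Then the $R$-module $W=R/\mathfrak m^2$ is not algebraic.
\end{lem}

\begin{proof}
For $j<p$, the module $S^jW\cong R/\mathfrak m^{j+1}$ is a summand of $W^{\otimes j}$. Put $Z=S^{p-2}W$. Then $\Omega Z\cong\mathfrak m^{p-1}\cong(S^{p-1}W)^*$, so it suffices to show that $Z\oplus\Omega Z$ is not algebraic.

No non-zero linear form in $z_1,z_2$ acts freely on $Z$, and so none acts freely on $Z^{\otimes n}$. Hence some indecomposable summand $Z_n$ of $Z^{\otimes n}$ has a two-dimensional rank variety, and is neither projective nor periodic. The modules $\Omega^iZ_n$ for $0\le i\le n$ are then $n+1$ non-isomorphic indecomposable summands of $(Z\oplus\Omega Z)^{\otimes n}$.
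\end{proof}

\begin{lem}\label{L:sym}
If $V\in\Ver$ and $j<p$, then the $\gl(V)$-module $S^jV$ is simple or zero.
\end{lem}

\begin{proof}
For $1\le r\le j$, define a morphism $\mu_r\colon\gl(V)^{\otimes r}\to\gl(V^{\otimes j})$ by summing over all ways of letting the $r$ arguments act on $r$ distinct tensor factors. In element notation, for $r<j$,
$$\mu_1(z)\mu_r(z_1,\dotsc,z_r)=\mu_{r+1}(z,z_1,\dotsc,z_r)+\sum_i\mu_r(z_1,\dotsc,zz_i,\dotsc,z_r).$$
So the associative algebra generated by the image of $\mu_1$ contains the image of $\mu_j$. As $j<p$, the latter is the subobject of $\sym_j$-invariants, which contains $\gl(S^jV)$. A non-zero subobject of $S^jV$ that is stable under $\gl(S^jV)$ is all of $S^jV$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:six}]
Suppose that $U$ is an algebraic $\gl(U)$-module. Write $U=V_1\oplus V_2\oplus V_3$, where
$$V_1=L_3\oplus L_{13},\qquad V_2=L_5\oplus L_{11},\qquad V_3=L_7\oplus L_9,$$
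and let $\mathfrak a=\bigoplus_i\gl(V_i)\subseteq\gl(U)$. Let $\mathcal C$ be the full subcategory of $\mathfrak a$-modules generated by $U$ and $U^*$ under tensor products, direct sums and summands. It has finitely many indecomposable objects. Its semisimplification is therefore a symmetric fusion category, in which the indecomposable objects of categorical dimension zero vanish \cite{EO}. By Ostrik's theorem \cite{Os}, every symmetric fusion category over $K$ has a symmetric tensor functor to $\Ver$. We obtain a $K$-linear symmetric monoidal functor
$$\Psi\colon\mathcal C\to\Ver$$
that kills all indecomposable objects of dimension zero.

We claim that $\Psi(V_i)\cong L_{16}$. To see this we compare exterior and symmetric powers, in the manner of \cite{Be}. Each $V_i$ comes from a $K[t]$-module of dimension $16$, so $\Lambda^{17}V_i=0$. By Lemma \ref{L:sym}, $S^{p-15}V_i$ is a simple or zero $\mathfrak a$-module. Its dimension in $K$ is $\binom p{15}=0$. Hence
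$$\Lambda^{17}\Psi(V_i)=0=S^{p-15}\Psi(V_i).$$
Write $\Psi(V_i)=L_{k_1}\oplus\dotsb\oplus L_{k_r}$; here $r\ge1$, since the dimension is $16\ne0$. The object $\Lambda^jL_k$ has non-zero dimension for $j\le k$, and $S^jL_k$ has non-zero dimension for $j\le p-k$. Expanding the two vanishing powers therefore gives
$$\sum_\nu k_\nu\le16,\qquad\sum_\nu(p-k_\nu)\le p-16.$$
Adding these yields $r=1$, and then $k_1=16$, as claimed.

Every $\gl(U)$-linear morphism between tensor powers of $U$ lies in $\mathcal C$. The action maps $U\otimes U^*\otimes U^{\otimes n}\to U^{\otimes n}$ are built from evaluations and symmetries. So they too lie in $\mathcal C$, and $\Psi$ takes them to the action maps for $\Psi(U)$. Consequently $\Psi$ takes $\gl(U)$-linear morphisms between tensor powers to $\gl(\Psi U)$-linear morphisms. Applying this to projections and to isomorphisms between summands, we see that $\Psi(U)\cong L_{16}\otimes K^3$ is an algebraic $\gl(\Psi U)$-module.

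Identify $K^3$ with the module $W$ of Lemma \ref{L:three}, and restrict the action to the two operators $1\otimes z_1$ and $1\otimes z_2$. If $Z$ is an indecomposable summand of $W^{\otimes n}$, then $L_k\otimes Z$ is an indecomposable summand of $(L_{16}\otimes W)^{\otimes n}$ for some $k$, and it determines $Z$. So $W$ is algebraic, contrary to Lemma \ref{L:three}.
\end{proof}

\section{Blocks of symmetric groups}\label{S:sym}

We now recall the facts we need on blocks of weights $1$ and $2$.

\subsection{The principal block of $\F\sym_p$}\label{SS:Sp}

This block is a Brauer tree algebra whose tree is a line without exceptional vertex. Its simple modules are $D_i=D^{(p-i+1,1^{i-1})}$ for $1\le i\le p-1$. The space $\Ext^1(D_i,D_j)$ has dimension $1$ if $|i-j|=1$, and is zero otherwise. For $1<i<p-1$, the radical layers of $P(D_i)$ are
$$D_i,\qquad D_{i-1}\oplus D_{i+1},\qquad D_i.$$
By the Green correspondence, $D_i\down_{C_p}$ has exactly one non-projective indecomposable summand. Since $\dim D_i=\binom{p-2}{i-1}\equiv(-1)^{i-1}i\pmod p$, this summand has dimension $i$ for odd $i$, and $p-i$ for even $i$.

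\subsection{$[2:k]$-pairs}\label{SS:pairs}

The decomposition numbers of a weight $2$ block are $0$ or $1$ \cite{Sc2}. For a simple module $D$ in such a block, let $\supp D$ be the set of labels $\lambda$ with $[S^\lambda:D]=1$. The character of $P(D)$ is then $\sum_{\lambda\in\supp D}\chi^\lambda$.

Let $B$ be a weight $2$ block of $\F\sym_n$ whose core has $q_i-q_j=kp+1$ with $k\ge1$. Replacing $q_i,q_j$ by $q_i-1,q_j+1$ gives the core of a weight $2$ block $C$ of $\F\sym_{n-k}$. We call $(B,C)$ a \emph{$[2:k]$-pair of type $(i,j)$}. Every weight $2$ block with non-empty core is the first member of such a pair, because its core has a removable node.

The replacement does not change the order of the $q$'s. The close pairs of $C$ are those of $B$, together with the new pair $(i,j)$ if $k=1$. Put
$$T_{i,j}=\{\la{i,i},\la{i,j},\la j\}.$$
We write $\down$ and $\up$ for restriction to $C$ and induction to $B$. When $k=1$, the branching rule gives
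\begin{equation}\label{E:branch}
\chi^\lambda\down=\chi^\lambda\quad(\lambda\notin T_{i,j}),\qquad
\chi^\lambda\down=\sum_{\mu\in T_{i,j}\setminus\{\lambda\}}\chi^\mu\quad(\lambda\in T_{i,j}).
\end{equation}

\begin{thm}[{\cite{Sc1,Sc2}; see also \cite[Section 11.2]{Kl}}]\label{T:pairs}
There is a bijection $D\mapsto\wt D$ from the simple modules of $B$ to those of $C$ with the following properties.
\begin{enumerate}
\item If $k\ge2$, it comes from a Morita equivalence $M\mapsto\wt M$ such that $M\down\cong\wt M^{\oplus k!}$ and $\wt M\up\cong M^{\oplus k!}$. Moreover $\supp\wt D=\supp D$.
\item If $k=1$, then $\wt D\up$ has head and socle isomorphic to $D$. For all but one $D$ we have $D\down\cong\wt D$ and $\wt D\up\cong D$. The remaining $D$ and $\wt D$, called \emph{exceptional}, satisfy $\supp D=\supp\wt D=T_{i,j}$.
\end{enumerate}
\end{thm}

\begin{lem}\label{L:flip}
Let $k=1$, put $T=T_{i,j}$, and let $X$ be the exceptional simple module of $C$. Let $D$ be a simple module of $B$, and put $s=|T\cap\supp D|$.
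\begin{enumerate}
\item The sets $\supp D$ and $\supp\wt D$ agree outside $T$. If $s=0$ they are equal. If $s\in\{1,2\}$, then $T\cap\supp\wt D=T\setminus\supp D$.
\item The multiplicity $[X\up:D]$ is $0$ if $s\le1$, is $1$ if $s=2$, and is $2$ if $D$ is exceptional.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=[X\up:D]$. If $D$ is exceptional, Frobenius reciprocity gives $P(D)\down\cong P(X)^{\oplus m}$, and \eqref{E:branch} gives $m=2$. Otherwise $P(D)\down\cong P(\wt D)\oplus P(X)^{\oplus m}$. By \eqref{E:branch}, the supports then agree outside $T$, and
$$[S^\lambda:\wt D]=s-[S^\lambda:D]-m\qquad(\lambda\in T).$$
The left side is $0$ or $1$, and the remaining assertions follow.
\end{proof}

\subsection{Rouquier blocks}

A weight $2$ block is \emph{Rouquier} if its core has no close pairs. Any two such blocks are linked by the equivalences of Theorem \ref{T:pairs}(1). The following is the weight $2$ case of results of Chuang and Kessar, and of Chuang and Tan.

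\begin{thm}[\cite{CK,CT}]\label{T:Rouquier}
The simple modules of a weight $2$ Rouquier block $B$ can be labelled $D_{m,n}$ $(1\le m<n\le p-1)$ and $D_m^\pm$ $(1\le m\le p-1)$ so that the following hold.
\begin{enumerate}
\item The set $\supp D_{m,n}$ consists of the $\la{i,j}$ with $i\in\{m-1,m\}$ and $j\in\{n-1,n\}$, together with $\la m$ if $n=m+1$. Also
$$\supp D_m^+=\{\la{m-1},\la{m-1,m},\la{m,m}\},\qquad\supp D_m^-=T_{m-1,m}.$$
\item There is a Morita equivalence from $B$ to the principal block of $\F(\sym_p\wr\sym_2)$, composed of direct summands of restriction and induction functors. On $\sym_p\times\sym_p$, the image of $D_{m,n}$ restricts to $(D_m\boxtimes D_n)\oplus(D_n\boxtimes D_m)$, and the image of $D_m^\pm$ restricts to $D_m\boxtimes D_m$.
\end{enumerate}
\end{thm}

\begin{lem}[{\cite[Lemma 3.1]{Fa}, \cite[Lemma 4.4]{Tan}}]\label{L:chain}
Every weight $2$ block is the last term of a sequence $B_0,\dotsc,B_s$ in which $B_0$ is Rouquier and each $(B_{r-1},B_r)$ is a $[2:k]$-pair for some $k$.
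\end{lem}

\section{Weight $2$ blocks of $\F\sym_n$}\label{S:wt2}

For the rest of the paper $p\ge181$. Our second main result is the following.

\begin{thm}\label{T:main}
Let $p\ge181$.
\begin{enumerate}
\item The principal blocks of $\F\sym_{2p}$ and $\F\alt_{2p}$, which have defect group $C_p\times C_p$, contain non-algebraic simple modules.
\item Let $G$ be $\sym_n$ or $\alt_n$. All simple $\F G$-modules are algebraic if and only if $n<2p$.
\end{enumerate}
\end{thm}

Choose a core $\kappa$ with $q_8=q_9+1=q_{10}+2$, and with all other gaps $q_i-q_{i+1}$ greater than $p$. There are arbitrarily large such cores. Their close pairs are $(8,9)$, $(9,10)$ and $(8,10)$. By Lemma \ref{L:chain} and Subsection \ref{SS:pairs}, there is a sequence of weight $2$ blocks
\begin{equation}\label{E:chain}
B_0,\dotsc,B_s,\dotsc,B_l,
\end{equation}
with consecutive terms forming $[2:k]$-pairs, such that $B_0$ is Rouquier, $B_s$ has core $\kappa$, and $B_l$ has empty core.

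Exactly three $[2:1]$-pairs occur between $B_0$ and $B_s$, one for each close pair of $\kappa$. If $(8,10)$ is close then so are $(8,9)$ and $(9,10)$, so the last of the three has type $(8,10)$. Denote it by $(B_{r-1},B_r)$, and let $X$ be the exceptional simple module of $B_r$. Put
\begin{align*}
I&=\{(9,10),(10,9)\},\\
I'&=\{(8,10),(9,9),(10,8),(9,11),(10,10),(11,9)\}.
\end{align*}
Theorem \ref{T:main} will follow from two propositions.

\begin{prop}\label{P:X}
From $X$, by induction, restriction and taking summands, one obtains an $\F(\sym_p\wr\sym_2)$-module $Y$ with the following properties.
\begin{enumerate}
\item Its head and socle are simple, and each restricts to $\sym_p\times\sym_p$ as $\bigoplus_{(i,j)\in I}D_i\boxtimes D_j$.
\item The restriction of $\rad Y/\soc Y$ to $\sym_p\times\sym_p$ has composition factors $D_i\boxtimes D_j$ for $(i,j)\in I'$, each occurring once.
\end{enumerate}
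\end{prop}

\begin{proof}
Name the simple modules of the blocks in \eqref{E:chain} after those of $B_0$, using the bijections of Theorem \ref{T:pairs}. By Theorem \ref{T:Rouquier}(1), the relevant Specht modules of $B_0$ have these composition factors:
$$
\begin{array}{c|l}
\la{8,8}&D_{8,9},\ D_8^+,\ D_9^-\\
\la{8,9}&D_{8,9},\ D_{8,10},\ D_{9,10},\ D_9^+,\ D_9^-\\
\la{9}&D_{9,10},\ D_{10}^+,\ D_9^-\\ \hline
\la{9,9}&D_{9,10},\ D_9^+,\ D_{10}^-\\
\la{9,10}&D_{9,10},\ D_{9,11},\ D_{10,11},\ D_{10}^+,\ D_{10}^-\\
\la{10}&D_{10,11},\ D_{11}^+,\ D_{10}^-\\ \hline
\la{8,10}&D_{8,10},\ D_{8,11},\ D_{9,10},\ D_{9,11}
\end{array}
$$
The first three rows form $T_{8,9}$ and the next three form $T_{9,10}$. These sets are disjoint, so the order of the first two $[2:1]$-pairs does not matter. Their exceptional modules are $D_9^-$ and $D_{10}^-$. Applying Lemma \ref{L:flip}(1) to both pairs, we find the composition factors of the Specht modules of $B_{r-1}$ labelled by $T_{8,10}$:
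$$
\begin{array}{c|l}
\la{8,8}&D_{9,10},\ D_{8,10},\ D_9^+,\ D_{10}^+,\ D_9^-\\
\la{8,10}&D_{9,10},\ D_{8,10},\ D_{9,11},\ D_{8,11}\\
\la{10}&D_{9,10},\ D_{9,11},\ D_9^+,\ D_{10}^+,\ D_{10}^-
\end{array}
$$
So $D_{9,10}$ is exceptional for $(B_{r-1},B_r)$. By Theorem \ref{T:pairs}(2) and Lemma \ref{L:flip}(2), the $B_{r-1}$-module $X\up$ has head and socle $D_{9,10}$. Its remaining composition factors are
$$D_{8,10},\quad D_{9,11},\quad D_9^+,\quad D_{10}^+,$$
each occurring once.

Now carry this module to $B_0$, using the Morita equivalence at each step with $k\ge2$ and induction at the two steps with $k=1$. At these two steps no composition factor is exceptional, so the list of composition factors is unchanged. Frobenius reciprocity then shows that the head and socle remain simple. Finally, apply Theorem \ref{T:Rouquier}(2).
\end{proof}

\begin{prop}\label{P:Y}
A module $Y$ with the two properties in Proposition \ref{P:X} is not algebraic.
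\end{prop}

This is proved in the next section.

\begin{proof}[Proof of Theorem \ref{T:main}]
By the two propositions, $X$ is not algebraic. For $r\le m\le l$, let $X_m$ be the simple module of $B_m$ corresponding to $X_r=X$. The label $\la{8,10}$ lies in $\supp X$, and it lies in $T_{i,j}$ only if $(i,j)=(8,10)$. No pair after $B_r$ has this type, as $(8,10)$ is already close. By induction and Lemma \ref{L:flip}(1), $\la{8,10}$ lies in every $\supp X_m$, and $X_m$ is not exceptional for $(B_m,B_{m+1})$. Hence $X_m$ is a summand of $X_{m+1}\up$, and no $X_m$ is algebraic. The module $X_l$ proves (1) for $\sym_{2p}$.

Now let $n\ge2p$, and choose $\kappa$ of size at least $n$. If some $X_m$ is an $\F\sym_n$-module, we have the required module. Otherwise some $X_{m+1}$ is an $\F\sym_{n-j}$-module, where $(B_m,B_{m+1})$ is a $[2:k]$-pair and $0<j<k$. Let $i$ be the residue of the nodes removed in this pair. As $k\ge2$, no partition in $B_{m+1}$ has a removable $i$-node. So $\varepsilon_i(X_{m+1})=0$ and $\varphi_i(X_{m+1})\ge k$, in the notation of \cite[Section 11.2]{Kl}. By the branching rules given there, $D=\tilde f_i^{\,j}X_{m+1}$ is a simple $\F\sym_n$-module with $\varepsilon_i(D)=j$, and $e_i^jD\cong X_{m+1}^{\oplus j!}$. Thus $X_{m+1}$ is a summand of the restriction of $D$, and $D$ is not algebraic.

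As $p$ is odd, a simple $\F\sym_n$-module $D$ is a summand of the module induced from the semisimple module $D\down_{\alt_n}$. If $D$ is not algebraic, then some simple summand of $D\down_{\alt_n}$ is not algebraic. This summand lies in the principal block if $D$ does. This gives the corresponding statements for alternating groups.

If $n<2p$, then $G$ has cyclic Sylow $p$-subgroups. So $\F G$ has finitely many indecomposable modules, and every module is algebraic.
\end{proof}

\section{A three-term complex}\label{S:complex}

We prove Proposition \ref{P:Y} by applying Theorem \ref{T:criterion} to $Y\down_E$, where $g_1$ and $g_2$ are $p$-cycles in the two factors of $\sym_p\times\sym_p$. The module $N$ will be the homology of an explicit complex, which we study first.

Let $K_0=\F(a^p,b^p)$ and $J_{i,j}=K[x,y]/(x^i,y^j)$. Call $(i,j)$ and $(i',j')$ \emph{adjacent} if $|i-i'|+|j-j'|=1$. Consider complexes of $K[x,y]$-modules
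$$C^{-1}=\bigoplus_{(i,j)\in I}J_{i,j}\ \xrightarrow{\ \partial\ }\ C^0=\bigoplus_{(i,j)\in I'}J_{i,j}\ \xrightarrow{\ \partial'\ }\ C^1=\bigoplus_{(i,j)\in I}J_{i,j}.$$
Such a complex is \emph{standard} if its components between non-adjacent pairs vanish, and each component $J_{i,j}\to J_{i',j'}$ between adjacent pairs is multiplication by
$$\gamma x\ \text{ if }i'=i+1,\qquad\gamma y\ \text{ if }j'=j+1,\qquad\gamma\ \text{ otherwise}.$$
Here $\gamma\in K_0[x,y]$ depends on the component and has non-zero constant term. Looking at the summands $J_{9,11}$ and $J_{11,9}$, we see that $\partial$ is injective and $\partial'$ is surjective. So the only homology is in the middle.

Place the generators of $C^{-1}$, $J_{8,10}$, $J_{9,9}$ and $J_{10,8}$ in degree $1$, and all other generators in degree $0$. A standard complex is \emph{homogeneous} if every $\gamma$ is constant. Its differentials then preserve degrees. In the next two lemmas, $N$ is the homology of a homogeneous standard complex.

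\begin{lem}\label{L:Lefschetz}
The module $N$ is a Lefschetz module with $c=9$. On it, $t$ has one Jordan block of size $19$, two of each size $3,5,\dotsc,17$, and no others. In particular $\dim N=179$.
\end{lem}

\begin{proof}
Give the monomial $x^ry^s$ in $J_{i,j}$ the weight $2r-i$. Components of the differentials that change $j$ preserve the weight, and those that change $i$ raise it by $1$. Filter the complex by weight. The associated graded complex is the direct sum of $J_{8,10}$, $J_{11,9}$ and two complexes
$$J_{9,10}\to J_{9,9}\oplus J_{9,11}\to J_{9,10},\qquad J_{10,9}\to J_{10,8}\oplus J_{10,10}\to J_{10,9}.$$
In each of these the first map is injective and the second is surjective, so they are exact by a dimension count. Hence $N$ has a filtration, compatible with its grading, whose associated graded module is $J_{8,10}\oplus J_{11,9}$.

These two summands occupy degrees $1,\dotsc,17$ and $0,\dotsc,18$. By the Clebsch--Gordan rule, $x+y$ has the stated Jordan type on their sum, and $(x+y)^{18-2j}$ is bijective from degree $j$ to degree $18-j$. Thus $\dim N_j=\dim N_{18-j}=2j+1$ for $0\le j\le8$.

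For such $j$, choose bases defined over $K_0$, and let $d_j(u,v)\in K_0[u,v]$ be the determinant of
$$(ux+vy)^{18-2j}\colon N_j\to N_{18-j}.$$
Split the weight filtration of $N$, and rescale the weight $w$ part by $\epsilon^w$, where $\epsilon$ is an indeterminate. This conjugates $\epsilon^{-2}x+y$ into an operator that is polynomial in $\epsilon$. Its value at $\epsilon=0$ is $x+y$ acting on $J_{8,10}\oplus J_{11,9}$. So $d_j\ne0$.

The degree of $d_j$ is $(18-2j)(2j+1)\le90<p$. The monomials $a^rb^s$ with $r,s<p$ are linearly independent over $K_0$. Hence $d_j(a,b)\ne0$, and $N$ is a Lefschetz module. Its Jordan type is determined by its graded dimension.
\end{proof}

\begin{lem}\label{L:irred}
The Lie algebra $\g(N)$ acts irreducibly on $N$.
\end{lem}

\begin{proof}
We first establish two facts.
\begin{enumerate}
\item[(a)] In degrees at most $8$, $N$ agrees with a free $K[x,y]$-module on two generators, of degrees $0$ and $1$.
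\item[(b)] No non-zero form of degree $9$ annihilates $N_0$.
\end{enumerate}

In degrees at most $8$, every summand of the complex agrees with the free module on its generator. In these degrees the components $C^{-1}\to J_{8,10}\oplus J_{10,8}$ and $J_{9,11}\oplus J_{11,9}\to C^1$ are isomorphisms. Cancelling them leaves $J_{10,10}\oplus J_{9,9}$, which proves (a).

The space $N_0$ is spanned by a cycle $z\in J_{10,10}\oplus J_{9,11}\oplus J_{11,9}$ whose first component is $1$. Suppose that $\phi$ is a form of degree $9$ and $\phi z=\partial(\alpha,\beta)$, where $\alpha\in J_{9,10}$ and $\beta\in J_{10,9}$ are forms of degree $8$. The components of $\phi z$ in $J_{8,10}$ and $J_{10,8}$ vanish, so $\alpha\in Kx^8$ and $\beta\in Ky^8$. Its component in $J_{9,9}$ also vanishes, so $\alpha=\beta=0$. Then $\phi$ is zero in $J_{10,10}$, and hence $\phi=0$. This proves (b).

The $K$-linear dual of a homogeneous standard complex is again one, with degree $j$ dual to degree $18-j$. So (a) and (b) also hold for $N^*$.

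Suppose that $A$ is a non-zero proper $\g(N)$-submodule of $N$, and let $A'\subseteq N^*$ be its annihilator. Both are stable under $x$, $y$ and $\spl_2$, and in particular they are graded. By the symmetry of $\spl_2$-weights,
$$\dim A_j+\dim A'_j=\dim N_j.$$
Exchanging $N$ and $N^*$ if necessary, we may assume that $A_0=N_0$. Then $\dim A_9\ge10$ by (b). Since $N$ has no trivial $\spl_2$-summand, $\dim A_8=\dim A_9\ge10$.

By (a) and Lemma \ref{L:Lefschetz}, $N$ is generated by $N_0$ and $N_1$. So $A_1\ne N_1$, which means that $A'_1\ne0$. Then $\dim A'_8\ge8$ by (a). This gives $\dim N_8\ge18$, whereas $\dim N_8=17$.
\end{proof}

\begin{lem}\label{L:filtered}
Let $N'$ be the homology of a standard complex. Let $N$ be the homology of the homogeneous complex obtained by replacing each $\gamma$ by its constant term. Then $N'$ is admissible, and $\Phi(N')\cong\Phi(N)$.
\end{lem}

\begin{proof}
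The second complex is the associated graded of the first for the filtration by degree, and its homology lies in one term. So $N'$ has a decreasing filtration $F^j$ with associated graded module $N$.

Let $z\in N_j$ generate a Jordan block of size $m=19-2j$, and lift it to $z'\in F^j$. Then $t^mz'\in F^{j+m+1}$. The map $t^m\colon F^{j+1}\to F^{j+m+1}$ is surjective, because its associated graded map is surjective by Lemma \ref{L:Lefschetz}. We may therefore choose $z'$ with $t^mz'=0$.

Lifting a Jordan basis in this way identifies $N'$ with $N$ as a filtered $K[t]$-module. The action of $y$ on $N'$ becomes $y_1+y_2+\dotsb$, where $y_r$ has degree $r$ and commutes with $t$, and $y_1$ is the action of $y$ on $N$. Now use \eqref{E:hw} and Lemma \ref{L:functor}.
\end{proof}

It remains to relate $Y$ to a standard complex. We work in stable module categories, with shift $[1]=\Omega^{-1}$. Call a module over $K[t]/(t^p)$ or $\F[x]/(x^p)$ \emph{small} if the $19$th power of the variable kills it. Since $p>38$, a map between small modules that factors through a projective module is zero. Thus stable maps between small modules are the same as homomorphisms. All terms of a standard complex are small.

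\begin{lem}\label{L:Y}
The $KE$-module $Y_K$ is admissible, and $\Phi(Y_K)\cong\Phi(N')$ for the homology $N'$ of some standard complex.
\end{lem}

\begin{proof}
\emph{Step 1: the layers of $Y$.} Put $Y_1=\rad Y$ and $Y_2=\soc Y$, and restrict to $\sym_p\times\sym_p$. As the index is prime to $p$, these remain the radical and the socle. By the K\"unneth formula, $\Ext^1(D_i\boxtimes D_j,D_{i'}\boxtimes D_{j'})$ vanishes unless the two pairs are adjacent. In that case it is spanned by $\delta\boxtimes1$ or $1\boxtimes\delta$, where $\delta$ is a non-zero extension class for $\sym_p$. No two members of $I'$ are adjacent, so $Y_1/Y_2$ is semisimple.

In the derived category we have connecting maps
\begin{equation}\label{E:connect}
(Y/Y_1)[-1]\longrightarrow Y_1/Y_2\longrightarrow Y_2[1],
\end{equation}
whose composite is zero. We claim that all their components between adjacent pairs are non-zero. Each summand of $Y_1/Y_2$ receives a non-zero component of the first map, since $Y_1$ is the radical. Four members of $I'$ are adjacent to just one member of $I$. The other two are $(9,9)$ and $(10,10)$; for each of these, the two components are interchanged by $\sym_2$, so both are non-zero. The argument for the second map is dual.

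\emph{Step 2: one factor.} Let $\Lambda=\F C_p=\F[x]/(x^p)$; in this step and the next, $J_i$ denotes $\Lambda/(x^i)$. There is a natural stable isomorphism $\chi\colon M\to M[2]$, represented by
\begin{equation}\label{E:period}
0\to M\xrightarrow{\ \xi^{p-1}(1\otimes-)\ }\Lambda\otimes M\xrightarrow{\ \xi\ }\Lambda\otimes M\to M\to0.
\end{equation}
Here $\xi=x\otimes1-1\otimes x$, and $\Lambda$ acts on the first factor. By Subsection \ref{SS:Sp}, we may fix stable isomorphisms $D_i\down_{C_p}\cong J_i[i-1]$. Up to shifts and powers of $\chi$, a non-zero class in $\Ext^1(D_i,D_{i\pm1})$ then becomes a map $J_i\to J_{i\pm1}$.

For $i=9,10$, the structure of $P(D_i)$ gives a stable triangle
$$D_i[-1]\to D_{i-1}\oplus D_{i+1}\to D_i[1]\to,$$
in which the components of the first two maps are such non-zero classes. On restriction it becomes a triangle $J_i\to J_{i-1}\oplus J_{i+1}\to J_i\to$. The last map of this triangle represents an extension of $J_i$ by itself, of dimension $2i<p$. That extension has no projective summand, so it is isomorphic to $J_{i-1}\oplus J_{i+1}$. By smallness, the first two maps therefore form a short exact sequence.

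Comparing Loewy lengths shows that $J_i\to J_{i+1}$ is injective and $J_{i+1}\to J_i$ is surjective. Exactness then shows that $J_{i-1}\to J_i$ is injective and $J_i\to J_{i-1}$ is surjective. So, for indices from $8$ to $11$, the maps raising the index are multiplication by $x$ times a unit, and those lowering it are multiplication by a unit.

\emph{Step 3: both factors.} Let $\mathcal R$ be the exact functor from the bounded derived category of $\F E$ to the stable category of $K[t]/(t^p)$ given by scalar extension and restriction. The action of $y$ is a natural endomorphism of $\mathcal R$. If either $M$ or $M'$ is a projective $\F C_p$-module, then $t$ acts freely on $(M\boxtimes M')_K$. So $\mathcal R(-\boxtimes-)$, together with its endomorphism $y$, is defined on the stable category in each variable.

Next we compare periodicity maps; a calculation of this kind appears in \cite{CI}. The $K[t]/(t^p)$-module $((\Lambda\otimes M)\boxtimes M')_K$ is free on $1\otimes(M\boxtimes M')_K$. Under this identification, the operator $t\otimes1-1\otimes t$ is $a\xi$. So the outer tensor product of \eqref{E:period} with $M'$ is the corresponding sequence for $t$, except that two maps are rescaled, by $a^{1-p}$ and $a^{-1}$. Hence $\mathcal R(\chi\boxtimes1)$ is the periodicity map for $K[t]/(t^p)$ multiplied by an element of $K_0^\times$. The same holds for $\mathcal R(1\boxtimes\chi)$.

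Identify even shifts with the identity by the periodicity map for $K[t]/(t^p)$. Then $\mathcal R(D_i\boxtimes D_j)\cong J_{i,j}[i+j]$, compatibly with $y$, and $\mathcal R$ takes the three terms of \eqref{E:connect} to $C^{-1}$, $C^0$ and $C^1$. By Steps 1 and 2 and the preceding paragraph, it takes the two maps to maps $\partial,\partial'$ of the form required for a standard complex. Their composite is stably zero, and hence zero by smallness.

\emph{Step 4: recovering $Y$.} Put $Z=\ker\partial'$ and $N'=Z/\im\partial$. As $\partial'$ is surjective, the triangle $Y_1\to Y_1/Y_2\to Y_2[1]\to$ gives an isomorphism $\mathcal R(Y_1)\cong Z$ under which the map to $C^0$ is the inclusion. The stable endomorphism $y$ of $\mathcal R(Y_1)$ is compatible with this inclusion. By smallness, it is the restriction of $y$ to $Z$.

The map $(Y/Y_1)[-1]\to Y_1$ lifts the first map of \eqref{E:connect}, so it becomes $\partial\colon C^{-1}\to Z$. Taking cones gives $\mathcal R(Y)\cong N'$, with the map from $Z$ being the quotient map. By smallness again, the stable endomorphism $y$ of $\mathcal R(Y)$ is the action of $y$ on $N'$.

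Thus $Y_K$ is the direct sum of $N'$ and a free module over $K[t]/(t^p)$. The action of $y$ on $Y_K$ differs from $y\oplus0$ by a map that factors through a projective module. Such maps lie in $\im\ad_t^{p-1}$. Since $N'$ is admissible by Lemma \ref{L:filtered}, so is $Y_K$, and Lemma \ref{L:functor} gives $\Phi(Y_K)\cong\Phi(N')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Y}]
By Lemmas \ref{L:filtered} and \ref{L:Y}, $Y_K$ is admissible and $\Phi(Y_K)\cong\Phi(N)$, where $N$ is the homology of a homogeneous standard complex. Since $179$ is a prime less than $p$, Lemmas \ref{L:Lefschetz} and \ref{L:irred} show that $N$ satisfies the hypotheses of Theorem \ref{T:criterion}. Hence $Y\down_E$ is not algebraic, and neither is $Y$.
\end{proof}

\end{document}
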